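\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem*{remark}{Remark}
\newcommand{\sm}{\setminus}

\title{Doubly Balanced Connected Graph Partitioning\\ with Prescribed Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a graph on $n$ nodes with supplies and demands $p:V\to\{-1,+1\}$ that sum to zero. Soltan, Yannakakis, and Zussman proved that if $G$ is 3-connected and $4$ divides $n$, then $V$ splits into two connected halves of weight zero. We prove that the sizes of the two parts can be prescribed arbitrarily: for \emph{every} even $m$ with $0<m<n$, a 3-connected graph has a partition $(V_1,V_2)$ into connected parts with $|V_1|=m$ and $p(V_1)=p(V_2)=0$. For 2-connected graphs and every $1\le m\le n/3$, we obtain $|p(V_1)|\le1$ and $m\le|V_1|\le2m$. The connectivity in the first result and the factor 2 in the second are best possible. Both results hold for arbitrary weights, up to the weight of one node. It follows that two types of nodes in a 3-connected graph can be divided exactly in any proportion that divisibility allows. When both parts have linear size, the partitions can be found in deterministic polynomial time.
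\end{abstract}

\section{Introduction}

When a power grid is cut into islands to contain a cascading failure, each island has to be connected and has to produce about as much power as it consumes. The sizes of the islands matter as well. Soltan, Yannakakis, and Zussman~\cite{SYZ} modeled these requirements by the Doubly Balanced Connected graph Partitioning (DBCP) problem. Its input is a graph $G=(V,E)$ on $n$ nodes with weights $p$ such that $p(V)=0$. One seeks a partition $(V_1,V_2)$ into connected parts whose weights are at most $c_p$ in absolute value and whose sizes are within a factor $c_s$ of each other.

For weights $\pm1$, they proved that a 3-connected graph has a partition with $c_p=0$ and $c_s=1$ whenever $4$ divides $n$. For 2-connected graphs they obtained $c_p=1$ and $c_s=3$, which the journal version~\cite{SYZj} improves to the optimal $c_s=2$.

If size is the only objective, equal parts play no special role. By the theorem of Gy\H{o}ri and Lov\'asz~\cite{Gyori,Lovasz}, a $k$-connected graph can be partitioned into $k$ connected parts of any given sizes, and a polynomial-time algorithm for this was found recently~\cite{HJKM}. The proof for two objectives in~\cite{SYZ}, however, depends on the parts being equal. It rotates a line through half a turn in a convex embedding of the graph, so that the two parts trade places and $p(V_1)$ changes sign. Parts of different sizes cannot trade places.

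On a cycle, unequal parts can be handled by averaging over all rotations of an arc. This is a discrete form of the two-measure case of a theorem of Stromquist and Woodall~\cite{SW}. Hanke and Pires~\cite{HP} studied unequal shares in metric graphs, where a share may consist of several connected pieces. In this paper we show that in a 3-connected graph, one connected piece per share suffices for the whole range of sizes.

Our results and techniques are as follows. In Section~\ref{sec:one} we ask only that a part of given size should have no deficit. We prove that every 2-connected graph has, for every $m$, a connected partition with $|V_1|=m$ and $p(V_1)\ge-\max_v|p(v)|$ (Theorem~\ref{th:one}). This statement replaces the symmetry used in~\cite{SYZ}, and it is the main step. The proof starts from a part of maximum weight and passes to smaller and smaller parts while preserving three families of inequalities. When no further step is possible, these inequalities show that a few explicit parts of size $m$ have large enough average weight.

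In Section~\ref{sec:both} we move from a part with no deficit to a part with no surplus, changing at most two nodes at a time. In a 3-connected graph the size can be kept fixed, which gives a balanced partition of every size (Theorem~\ref{th:three}). In a 2-connected graph it can be kept between $m$ and $2m$ (Theorem~\ref{th:two}). The results of~\cite{SYZ,SYZj} quoted above are the cases $m=n/2$ and $m=n/3$ of these two theorems. Section~\ref{sec:types} gives the application to two types of nodes.

The existence results hold for all sizes. Our algorithms take time $n^{O(1/\alpha)}$, where $\alpha$ is the share of the smaller part. This is polynomial for every constant $c_s$, but we do not obtain a polynomial bound as $\alpha\to0$.

Appendix~\ref{app:pre} collects terminology and a standard lemma on $st$-numberings. Appendix~\ref{app:proofs} contains the two proofs deferred from Section~\ref{sec:one}.

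\section{Bounding the Supply/Demand from One Side}\label{sec:one}

Throughout, $G$ is 2-connected and $n\ge3$. A \emph{side} is a set $Y$ such that $Y$ and $V\sm Y$ are both nonempty and connected. A \emph{numbering} is an ordering of $V$ whose prefixes of lengths $1,\dots,n-1$ are all sides. Every chain of sides extends to a numbering (Lemma~\ref{lem:chain} in Appendix~\ref{app:pre}).

We allow general weights and sizes. Let $p:V\to\mathbb R$ satisfy $p(V)=0$, and let $s:V\to\mathbb R_{\ge0}$ be a nonzero size function. Put $\delta=\max_v|p(v)|$ and $\sigma=\max_v s(v)$. Fix a target $\mu$ with $\sigma\le\mu\le s(V)-\sigma$, and put $\alpha=\min\{\mu,s(V)-\mu\}/s(V)$.

\begin{definition}
A set $Y$ is \emph{big} if $s(Y)\ge\mu$ and \emph{small} otherwise. It is \emph{on target} if $|s(Y)-\mu|<\sigma$. A side is \emph{acceptable} if it is on target and its weight is at least $-(1-2/n)\delta$.
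\end{definition}

In the main case, $s\equiv1$ and $\mu=m$ is an integer, and then on target means $|Y|=m$. If we add nodes one at a time to a small set, the first big set that we reach is on target. In Lemmas~\ref{lem:start}--\ref{lem:base} we assume $\sigma<\mu$, so that single nodes are small.

\begin{definition}
Let $X$ be a side.
\begin{enumerate}
\item A node or subset of $X$ is \emph{exposed} (in $X$) if it has a neighbor in $V\sm X$.
\item A \emph{split} of $X$ is a partition $(K,U)$ of $X$ into two connected exposed sets. It is a \emph{big split} if $K$ and $U$ are both big.
\item A \emph{branch} of $X$ is a set $L$ such that $(L,X\sm L)$ is a split and $X\sm L$ is big.
\item A \emph{core} of $X$ is a connected set $C\subseteq X$ such that $X\sm C$ can be partitioned into branches of $X$, each adjacent to $C$. These branches may be adjacent to each other, and $C=X$ is allowed.
\end{enumerate}
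\end{definition}

We use two facts repeatedly. First, if $Y\subseteq X$ is connected and every component of $X\sm Y$ is exposed, then $Y$ is a side. In particular, cores and both parts of a split are sides. Second, for every $x\in X$, all components of $X-x$ are exposed, because $G-x$ is connected.

\begin{definition}
A big side $X$ is \emph{good} if it satisfies the following conditions.
\begin{enumerate}
\item[(G1)] $p(L)\ge0$ for every branch $L$ of $X$.
\item[(G2)] $p(X)+p(C)\ge0$ for every core $C$ of $X$. In particular, $p(X)\ge0$.
\item[(G3)] The set of exposed nodes is the union of two nonempty sets $T_1,T_2$, possibly overlapping, such that $p(P)\ge0$ for every split $(P,S)$ in which $P$ meets $T_1$ and $S$ meets $T_2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:start}
Let $A$ be a side of maximum weight. If $A$ is big, then it is good.
\end{lemma}
\begin{proof}
For every split $(P,S)$ of $A$, the set $S$ is a side, so $p(P)=p(A)-p(S)\ge0$. This gives (G1), and (G3) with $T_1=T_2$. For every core $C$, the set $V\sm C$ is a side, so $-p(C)\le p(A)$.
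\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:step}
If a good side $X$ has a big split, then there is an acceptable side or a good side properly contained in $X$.
\end{lemma}
\begin{proof}
Assume that no side is acceptable. A \emph{configuration} is a triple $(K,U,C)$ such that $(K,U)$ is a big split of $X$, the set $C\subseteq U$ is connected and adjacent to $K$, and every component of $U\sm C$ is exposed in $X$. Its \emph{value} is $p(K)-p(C)$. Configurations exist, since we may take $C=U$. Choose one of maximum value. We show that $K$ is good.

Let $T_1$ be the set of nodes of $K$ that are exposed in $X$, and let $T_2$ be the set of nodes of $K$ adjacent to $U$. Both are nonempty, and their union is the set of nodes exposed in $K$.

\medskip\noindent\emph{Condition (G3).}
Let $(P,S)$ be a split of $K$ in which $P$ meets $T_1$ and $S$ meets $T_2$. Then $S\cup U$ is connected, so $P$ is a branch of $X$ and $p(P)\ge0$.

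\medskip\noindent\emph{Condition (G1).}
Let $L$ be a branch of $K$. If $L$ meets $T_1$ and $K\sm L$ meets $T_2$, then (G3) applies. Otherwise $L$ meets $T_2$ and $K\sm L$ meets $T_1$, because both sets meet $T_1\cup T_2$ and $T_1,T_2$ are nonempty. So $(K\sm L,U\cup L)$ is a big split of $X$.

If $L$ is adjacent to $C$, this split forms a configuration with $C\cup L$, and the value changes by $-2p(L)$. If not, then $L$ is adjacent to $U\sm C$, so the split forms a configuration with $C$, and the value changes by $-p(L)$. In both cases maximality gives $p(L)\ge0$.

\medskip
Before turning to (G2), we prove the following claim.
\begin{itemize}
\item[$(*)$] Let $Y_0\subseteq Y_1\subseteq K$ be branches of $X$ such that $Y_1\sm Y_0$ is disjoint from $T_1$. If $Y_1$ is big, then so is $Y_0$.
\end{itemize}
If $Y_0$ were small, Lemma~\ref{lem:chain} would give a side $Y$ on target with $Y_0\subseteq Y\subseteq Y_1$. Every node of $Y_1\sm Y$ has a path to $V\sm X$ that avoids $Y$. Since $Y_1\sm Y$ misses $T_1$, this path first leaves $Y_1$ at a node of the connected set $X\sm Y_1$. Thus $X\sm Y$ is connected, and $Y$ is a branch of $X$. Then $p(Y)\ge0$ and $Y$ is acceptable, a contradiction.

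\medskip\noindent\emph{Condition (G2).}
Let $D$ be a core of $K$. Partition $K\sm D$ into branches of $K$ adjacent to $D$, and call them \emph{pieces}. A piece is \emph{outer} if it meets $T_1$ and \emph{inner} otherwise. Every inner piece is adjacent to $U$.

If $D$ or some inner piece is adjacent to $C$, put $L^*=\emptyset$. Otherwise, since $C$ is adjacent to $K$, we can let $L^*$ be an outer piece adjacent to $C$. Define
\begin{itemize}
\item $I$: the union of $L^*$ and the inner pieces adjacent to $C$;
\item $N$: the union of the other inner pieces, each of which is adjacent to $U\sm C$;
\item $O$: the union of the outer pieces other than $L^*$.
\end{itemize}
The sets $K'=U\cup I\cup N$ and $U'=D\cup O$ are connected and partition $X$. There are two cases.

(i) \emph{$U'$ is not exposed in $X$.} Then $T_1\subseteq L^*$, so $L^*$ is the only outer piece. The complement of $D\cup L^*$ in $X$ consists of $U$ and the inner pieces. Hence $D\cup L^*$ is a branch of $X$, and
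\[ p(D)+p(L^*)\ge0. \]
The set $K\sm L^*$ is connected and exposed in $K$, so it is adjacent to $U$. Therefore $L^*$ is a branch of $X$. By $(*)$ with $Y_0=L^*$ and $Y_1=K$, it is big. So $K\sm L^*$ is a branch of $K$, and (G1) for $K$ gives $p(K)-p(L^*)\ge0$. Adding the two inequalities gives $p(K)+p(D)\ge0$.

(ii) \emph{$U'$ is exposed in $X$.} Then $U'$ and $K\sm L^*$ are branches of $X$ that differ only by inner pieces. The second is big, so by $(*)$ the first is big too. Hence $(K',U',D)$ is a configuration, and maximality gives
\begin{equation}\label{eq:max}
p(K')+p(C)\le p(K)+p(D).
\end{equation}

The set $J=C\cup I\cup D$ is connected, and we claim that it is a core of $X$. Attach each piece in $N$ to one adjacent component of $U\sm C$. These enlarged components, together with the pieces in $O$, partition $X\sm J$ into connected sets that are exposed in $X$ and adjacent to $J$. The complement in $X$ of each of these sets is therefore connected. It contains $U'$ or $U$, so it is also big and exposed. This proves the claim.

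By (G1) for $K$ we have $p(N)\ge0$. Using (G2) for $X$ and then \eqref{eq:max}, we get
\begin{align*}
0\le p(X)+p(J)&=\bigl(p(K)+p(D)\bigr)+\bigl(p(U)+p(I)+p(C)\bigr)\\
&\le\bigl(p(K)+p(D)\bigr)+\bigl(p(K')+p(C)\bigr)\le2\bigl(p(K)+p(D)\bigr).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:base}
If a good side $X$ has no big split, then there is an acceptable side.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. To see the idea, let $X$ consist of three small paths that leave a common node. Take one whole path and continue into the next one until the target is reached. The three sides obtained in this way cover $X$ once and a core once more, apart from one extra copy of the common node. By (G2), one of them is acceptable.

\begin{theorem}\label{th:one}
If $G$ is 2-connected, then there are sides $Y^+$ and $Y^-$ on target with $p(Y^+)\ge-\delta$ and $p(Y^-)\le\delta$. They can be found in time $n^{O(1/\alpha)}$.
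\end{theorem}
\begin{proof}
It suffices to find $Y^+$, since $p$ can be replaced by $-p$. If $\mu=\sigma$ or $\mu=s(V)-\sigma$, take a node of size $\sigma$ or its complement. Otherwise, let $A$ be a side of maximum weight.

Suppose that $A$ is big. By Lemma~\ref{lem:start} there is a good side, and we take one with the fewest nodes. Lemma~\ref{lem:step} or Lemma~\ref{lem:base} then gives an acceptable side.

If $A$ is small, use the weights $-p$ and the target $s(V)-\mu$. For these, $V\sm A$ is a big side of maximum weight, so there is an acceptable side $Y$. Then $V\sm Y$ is acceptable for $p$ and $\mu$.

The running time is proved in Appendix~\ref{app:proofs}.
\end{proof}

\begin{remark}
The error $\delta$ cannot be replaced by $c\delta$ for a constant $c<1$. In $K_{2,N}$, give weight $-1$ to the two nodes of one class and weight $2/N$ to the other $N$ nodes. Every side with two nodes has weight $-1+2/N$.
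\end{remark}

\section{Balancing Both Objectives}\label{sec:both}

Call a side $Y$ \emph{balanced} if $|p(Y)|\le\delta$. Series-parallel graphs, which also provide the lower bounds in~\cite{SYZ}, show that a 2-connected graph can miss a long range of sizes.

\begin{observation}\label{obs:gap}
For every even $m\ge4$, there are arbitrarily large 2-connected graphs with weights $\pm1$ and $p(V)=0$ in which no balanced side has between $m$ and $2m-4$ nodes.
\end{observation}
\begin{proof}
Let $\ell=m-2$. Join a node $u$ of weight $+1$ to a node $v$ of weight $-1$ by at least three paths with $\ell$ inner nodes each. On each path, give weight $+1$ to the $\ell/2$ inner nodes nearest to $u$ and weight $-1$ to the rest. If a balanced partition separates $u$ from $v$, then the part of $u$ contains all or none of the inner nodes of each path. So both sizes are $1$ modulo $\ell$. If it does not separate them, one part has at most $\ell$ nodes and the other has at least $2\ell+2$.
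\end{proof}

To find balanced sides, we compare numberings. The \emph{width} of two numberings is the length of the shortest interval of positions outside which they agree. The next lemma is close to the theorem of de Fraysseix, Ossona de Mendez, and Rosenstiehl~\cite{FOR} that the bipolar orientations of a 3-connected graph are linked by single edge reversals. We prove the form that we need.

\begin{lemma}\label{lem:width}
Let $\pi,\pi'$ be numberings of a 2-connected graph with width $d\ge3$. One of the following holds.
\begin{enumerate}
\item There are numberings $\pi_1,\pi_2$, computable in polynomial time, such that consecutive terms of $\pi,\pi_1,\pi_2,\pi'$ have width less than $d$.
\item We have $\pi=(L,w,D,v,R)$ and $\pi'=(L,v,D,w,R)$, where $L,D,R$ are nonempty and no edge joins $D$ to $L\cup R$. The two numberings order $L$ and $R$ in the same way, but may order $D$ differently.
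\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ and $R$ be the longest common initial and final segments, and let $I$ be the set of the other $d$ nodes. Call $z\in I$ \emph{initial} if $L+z$ is a side, and \emph{final} if $R+z$ is a side. If $z$ is initial, $z'$ is final, and $z\ne z'$, then Lemma~\ref{lem:chain} gives a numbering $\pi(z,z')=(L,z,\dots,z',R)$. Two numberings of this form that share $z$ or share $z'$ have width less than $d$.

Write $\pi=(L,w,\dots,v,R)$ and $\pi'=(L,w',\dots,v',R)$. If $w\ne v'$, take $\pi_1=\pi_2=\pi(w,v')$. If $w'\ne v$, take $\pi_1=\pi_2=\pi(w',v)$. So assume that $w'=v$ and $v'=w$, and let $D=I\sm\{v,w\}$. If some $z\in D$ is initial, take $\pi(z,v)$ and $\pi(z,w)$. If some $z\in D$ is final, take $\pi(w,z)$ and $\pi(v,z)$.

In the remaining case $L$ and $R$ are nonempty, because every single node is a side. Let $D_0$ be the union of the components of $D$ that are adjacent to $L$. Since $R\cup\{v,w\}$ is connected, $L\cup D_0$ is a side. If $D_0$ were nonempty, it would contain an initial node by Lemma~\ref{lem:chain}. So $D$ is not adjacent to $L$, and by symmetry it is not adjacent to $R$.
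\end{proof}

A \emph{window} is a family $\mathcal W$ of sides such that, in every numbering, the prefixes that belong to $\mathcal W$ form a nonempty run of consecutive prefixes. Two sides are \emph{close} if their symmetric difference has at most two nodes.

Suppose that $\mathcal W$ contains no balanced side. The weights of close sides differ by at most $2\delta$, so close sides in $\mathcal W$ have weights of the same sign. Thus every numbering has a \emph{sign}, namely the common sign of its prefixes in $\mathcal W$. Two numberings of width 2 have the same sign. Indeed, they differ in only one prefix, so either they share a prefix in $\mathcal W$, or their two differing prefixes are close and both lie in $\mathcal W$.

\subsection{3-Connected Graphs}

\begin{theorem}\label{th:three}
Let $G$ be 3-connected and let $p(V)=0$.\\
(1) For all sizes $s$ and every target $\mu$ as above, there is a connected partition $(V_1,V_2)$ with $|s(V_1)-\mu|<\sigma$ and $|p(V_1)|=|p(V_2)|\le\delta$.\\
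(2) If all weights are $\pm1$, then for every even $m$ with $0<m<n$ there is a connected partition with $|V_1|=m$ and $p(V_1)=p(V_2)=0$. For odd $m$ the same holds with $|p(V_1)|=|p(V_2)|=1$.\\
The partitions can be found in time $n^{O(1/\alpha)}$.
\end{theorem}
\begin{proof}
The sides on target form a window. Suppose that none of them is balanced. Then the sides of Theorem~\ref{th:one} satisfy $p(Y^+)>\delta$ and $p(Y^-)<-\delta$, and they extend to numberings of opposite signs. Choose two numberings of opposite signs with minimum width. This width is at least 3, and the first case of Lemma~\ref{lem:width} would contradict its minimality. In the second case $\{v,w\}$ separates $D$ from $L$, which contradicts 3-connectivity. This proves (1). Part (2) is the case $s\equiv1$ and $\mu=m$, since $p(V_1)$ has the parity of $m$.

For the algorithm, start from numberings through $Y^+$ and $Y^-$, and stop whenever a numbering has a balanced prefix on target. Until then, Lemma~\ref{lem:width} replaces the current pair by a pair of opposite signs and smaller width. This happens at most $n$ times.
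\end{proof}

By Observation~\ref{obs:gap}, the theorem fails for 2-connected graphs.

\begin{remark}
If $p(V)\ne0$, apply the theorem to $p-\frac{p(V)}{s(V)}s$. Each part then receives a share of the excess supply or demand proportional to its size, up to the largest absolute value of a modified weight.
\end{remark}

\subsection{2-Connected Graphs}

We now show that the gaps in Observation~\ref{obs:gap} are the longest possible, up to an additive constant.

\begin{theorem}\label{th:two}
Let $G$ be 2-connected and let $p(V)=0$. For every real $m$ with $1\le m\le n/3$, there is a connected partition $(V_1,V_2)$ with $m\le|V_1|\le2m$ and $|p(V_1)|=|p(V_2)|\le\delta$. It can be found in time $n^{O(n/m)}$.
\end{theorem}
\begin{proof}
The sides with between $m$ and $2m$ nodes form a window $\mathcal W$. Suppose that it contains no balanced side, and let $\ell=\lceil m\rceil$. Theorem~\ref{th:one}, with $s\equiv1$ and $\mu=\ell$, gives numberings of both signs. As before, a pair of opposite signs and minimum width has the form
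\[ \pi=(L,w,D,v,R),\qquad \pi'=(L,v,D,w,R) \]
of the second case of Lemma~\ref{lem:width}. Their prefixes of any length at most $|L|+1$ or at least $|L|+|D|+1$ are close, so no such length lies in $[m,2m]$. Therefore $|L|+1<m$ and $|L|+|D|+1>2m$. In particular, $|D|>m$.

We claim that every side in $\mathcal W$ contained in $D+w$ has the sign of $\pi$. Let $D_j$ consist of the first $j$ nodes of $D$ in $\pi$. By Lemma~\ref{lem:chain}, there are sides
\[ \{w\}=L_0\subset L_1\subset\dots\subset L_{|L|}=L+w. \]
Since $D$ is attached to the rest of the graph only at $v$ and $w$, the sets $D_j+w$, $(D\sm D_j)+v$, and $V\sm(L_i\cup D)$ are connected. Hence every $L_i\cup D_j$ is a side. The sides $L_i\cup D_{\ell-1-i}$, for $0\le i\le|L|$, have $\ell$ nodes, and consecutive ones are close. The last is a prefix of $\pi$. The first is a prefix of a numbering $\rho$ that also has $D+w$ as a prefix. So $\rho$ has the sign of $\pi$.

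Any side contained in $D+w$ is a prefix of a numbering that agrees with $\rho$ after the first $|D|+1$ positions. By the minimality of the width $|D|+2$, that numbering has the sign of $\rho$. This proves the claim. Symmetrically, every side in $\mathcal W$ contained in $D+v$ has the sign of $\pi'$.

Every component of $G-\{v,w\}$ is adjacent to both $v$ and $w$. If some component of $D$ has at least $m$ nodes, then it is a side and contains a side with $\ell$ nodes. That side would have both signs. Otherwise, adding components of $D$ one at a time gives a union $D'$ with $m\le|D'|+1\le2m$. Then $D'+w$ and $D'+v$ are close sides in $\mathcal W$ with opposite signs. Both cases are contradictions.

The argument inspects polynomially many explicit sides and numberings. So it finds either a balanced side in $\mathcal W$ or a pair of opposite signs and smaller width, and the algorithm of Theorem~\ref{th:three} applies.
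\end{proof}

\section{Graphs with Two Types of Nodes}\label{sec:types}

Let $R$ and $B$ be disjoint nonempty sets of red and blue nodes. Other nodes may be uncolored. For $\beta=1/2$ and $R\cup B=V$, the next corollary is the corresponding result of~\cite{SYZ}.

\begin{corollary}
Let $G$ be 3-connected, and let $0<\beta<1$ be such that $\beta|R|$ and $\beta|B|$ are integers. Then there is a connected partition $(V_1,V_2)$ with $|V_1\cap R|=\beta|R|$ and $|V_1\cap B|=\beta|B|$. If $\beta$ is bounded away from $0$ and $1$, it can be found in polynomial time.
\end{corollary}
\begin{proof}
Let $N=|R|+|B|$, let $s$ be the indicator function of $R\cup B$, and let $\mu=\beta N$. Give red nodes weight $|B|/N$, blue nodes weight $-|R|/N$, and uncolored nodes weight $0$. Then $p(V)=0$, $\sigma=1$, and $\delta<1$. Theorem~\ref{th:three} gives a side $V_1$ with exactly $\beta N$ colored nodes and $|p(V_1)|<1$. But $p(V_1)=|V_1\cap R|-\beta|R|$ is an integer, so it is zero.
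\end{proof}

\section{Conclusion}

We have shown that 3-connectivity suffices for a doubly balanced partition into two parts of any sizes. In a 2-connected graph, the size of the smaller part can be prescribed up to the optimal factor 2.

Two questions remain open here. The first is whether the partitions can be found in time polynomial in $n$ for all sizes.

The second concerns $k\ge3$ parts. Does every $(k+1)$-connected graph with weights $\pm1$ and $p(V)=0$ have a connected partition into $k$ parts of weight zero and of any prescribed even sizes? Theorem~\ref{th:three} is the case $k=2$. Connectivity $k$ is never enough, as the following example shows. Take a clique $h_1,\dots,h_k$ and many disjoint edges $xy$, where $x$ has weight $+1$ and is joined to $h_1,\dots,h_{k-1}$, and $y$ has weight $-1$ and is joined to $h_2,\dots,h_k$. If $k$ is odd, add a node of weight $+1$ joined to the clique. Weight the clique so that $p(h_1)=1$ and $p(V)=0$. If all $k$ parts have more than two nodes, then each contains exactly one $h_i$, and the part of $h_1$ has positive weight.

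\appendix

\section{Definitions and Background}\label{app:pre}

\subsection{Terms from Graph Theory}

A set $X$ of nodes is \emph{connected} if it is nonempty and $G[X]$ is connected. Its \emph{components} are the node sets of the components of $G[X]$. Two disjoint sets are \emph{adjacent} if an edge joins them. We write $X+v$ and $X-v$ for adding and removing a node, and $p(X)$ and $s(X)$ for sums over $X$.

A \emph{block} of a connected graph is a maximal connected subgraph with no cutpoint of its own. A block with at least three nodes is 2-connected. The blocks and cutpoints, with incidence as adjacency, form the \emph{block tree}.

For rational inputs, running times omit a factor polynomial in the bit length.

\subsection{$st$-numberings}

Our numberings are the $st$-numberings of~\cite{LEC,ET}, except that the two ends are arbitrary and need not be adjacent. The following extension property is standard.

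\begin{lemma}\label{lem:chain}
In a 2-connected graph, the members of any chain of sides are prefixes of a common numbering, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Single nodes and their complements are sides. So it suffices to find, for sides $X\subsetneq X'$, a node $v\in X'\sm X$ such that $X+v$ is a side. Among the nodes of $X'\sm X$ adjacent to $X$, choose $v$ so that the component $H$ of $V\sm(X+v)$ containing $V\sm X'$ is largest. Suppose that there is another component. It lies in $X'\sm X$, and since $G-v$ is connected, it contains a node $v'$ adjacent to $X$. Then $H+v$ is a connected subset of $V\sm(X+v')$, which contradicts the choice of $v$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:one}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Assume that no side is acceptable. Exposure always refers to $X$.

For $x\in X$ and $U\subseteq X-x$, a \emph{sweep} of $U$ from $x$ is an ordering of $U$ such that, for every initial segment $U'$, the set $U'+x$ is connected and all components of $U\sm U'$ are exposed. A sweep exists under the following condition.
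\begin{itemize}
\item[(S)] $U+x$ is connected, and for every $y\in U+x$, each component of $(U+x)-y$ that does not contain $x$ is exposed.
\end{itemize}
Indeed, add to $G[U+x]$ a node $t$ joined to $x$ and to the exposed nodes of $U$. For $U\ne\emptyset$, condition (S) says that this graph is 2-connected, and a numbering from $x$ to $t$ gives a sweep. Condition (S) holds whenever $U$ is a union of components of $X-x$, because the components in (S) are then components of $X-y$.

To \emph{grow} a small set along a sequence of nodes means to add them one at a time until the set first becomes big. The result is on target.

\medskip\noindent\textbf{Case 1: for some $x\in X$, all components of $X-x$ are small.}
Index the components cyclically as $U_1,\dots,U_j$, and fix a sweep of each from $x$. Let $Y_i$ be obtained by growing $U_i$ along $x$ and then along the sweeps of $U_{i+1},U_{i+2},\dots$. This is a side on target. It is not $X$, since $p(X)\ge0$. Hence
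\[ Y_i=\{x\}\cup U_i\cup\dots\cup U_{f(i)-1}\cup U', \]
where $f(i)\ne i$ and $U'$ is a proper, possibly empty, initial segment of $U_{f(i)}$.

Take a cycle $\Gamma$ of the map $f$, of length $\ell$. The cyclic intervals $[i,f(i))$, for $i\in\Gamma$, fit end to end. So they cover every index the same number $\lambda$ of times, and $1\le\lambda<\ell$. Let $C$ consist of $x$ and the segments $U'$ of the sets $Y_i$ with $i\in\Gamma$. These segments lie in distinct components, so
\begin{equation}\label{eq:cyc}
\sum_{i\in\Gamma}p(Y_i)=\lambda\,p(X)+p(C)+(\ell-\lambda-1)\,p(x).
\end{equation}

We check that $C$ is a core. A component $L$ of $X\sm C$ lies in some $U_h$ and is exposed, and $X\sm L$ is connected. Some $Y_i$ with $i\in\Gamma$ avoids $L$: if $h\in\Gamma$, take the one with $f(i)=h$, and otherwise use $\lambda<\ell$. So $X\sm L$ is big and exposed, and $L$ is a branch.

By (G2), the sum in \eqref{eq:cyc} is at least $-(\ell-2)\delta$. Since $\ell\le n$, some $Y_i$ is acceptable, a contradiction.

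\medskip\noindent\textbf{Case 2: for every $x\in X$, the set $X-x$ has a big component $H_x$.}
Put $K_x=X\sm H_x$. Either $K_x=\{x\}$ or $(K_x,H_x)$ is a split, so $K_x$ is small. In particular, $H_x$ is unique.

\emph{A central block.}
In the block tree of $G[X]$, direct the edge between a cutpoint $x$ and a block $Q$ towards $Q$ if $Q-x\subseteq H_x$, and towards $x$ otherwise. Every cutpoint has an outgoing edge, so some block $Q$ is a sink. The sets $K_x$, for $x\in Q$, partition $X$, and every edge between two of them has both ends in $Q$. If $Q=\{x,y\}$, then $H_x=K_y$ would be both big and small. So $G[Q]$ is 2-connected. For $D\subseteq Q$, write $K(D)=\bigcup_{x\in D}K_x$.

Call $x\in Q$ \emph{marked} if $K_x$ is exposed. An unmarked node has $K_x=\{x\}$. At least two nodes are marked, since every $H_x$ is exposed. So there are distinct $b,b'\in Q$ such that $K_b$ meets $T_1$ and $K_{b'}$ meets $T_2$.

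Take a numbering of $G[Q]$ from $b$ to $b'$, and direct each edge of $G[Q]$ from its earlier end to its later end. Then $b$ is the only source and $b'$ is the only sink. A \emph{down-set} is a subset of $Q$ closed under in-neighbors, and an \emph{up-set} is one closed under out-neighbors. A nonempty down-set is connected and contains $b$. A nonempty up-set is connected and contains $b'$. By (G3), for every nonempty proper down-set $D$, the set $K(D)$ is a side of nonnegative weight, and so it is not on target. Adding nodes one at a time, we conclude:
\begin{itemize}
\item[$(\dagger)$] If $D\subseteq D'$ are nonempty proper down-sets, $D'\sm D$ has no marked node, and $K(D)$ is small, then $K(D')$ is small.
\end{itemize}

\emph{A partition of $X$ into four sets.}
Let $b=x_1,\dots,x_r=b'$ be the marked nodes in order. Let $D_i$ be the smallest down-set containing $x_1,\dots,x_i$; it has no other marked node. Take the least $i$ such that $K(D_i)$ is big. Then $i\ge2$, since $D_1=\{b\}$. Put $x=x_i$, and let $F$ be the smallest up-set containing $x_i,\dots,x_r$. We have $F\cap D_i=\{x\}$, the set $D_i-x$ is a down-set, and $F-x$ is an up-set. Define
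\[ P=K(D_i-x),\qquad S=K(F-x),\qquad Z=Q\sm(D_i\cup F). \]
No node of $Z$ is marked, so $P,S,Z,K_x$ partition $X$. They have the following properties.
\begin{itemize}
\item $P\cup Z=K(Q\sm F)$ is small, by $(\dagger)$ applied to $D_{i-1}\subseteq Q\sm F$.
\item $P\cup K_x$ and $P\cup Z\cup S=H_x$ are big. Hence $S\ne\emptyset$ and $x\ne b'$.
\item $S\cup Z$ is small, because $(P\cup K_x,S\cup Z)$ is a split.
\item $P$, $S$, and $K_x$ are connected and exposed, and $x$ is adjacent to both $P$ and $S$.
\item No node of $Z$ is adjacent to $x$. Each component of $Z$ is adjacent to $P$ at its earliest node and to $S$ at its latest node.
\end{itemize}

The set $K_x-x$ has a sweep from $x$. We verify (S) for $P$. Let $\Delta$ be a component of $(P+x)-y$ that does not contain $x$. If $\Delta$ misses $Q$, then it is a component of $X-y$, and so it is exposed. Suppose that $\Delta$ contains a node $u\in Q$. Then $y\in Q$, because $D_i$ is connected and contains $u$ and $x$. The node $u$ lies on a directed path in $D_i$ from $b$ to a marked node. Following this path in a direction that avoids $y$, we find a marked node $z\in\Delta$. Then $K_z\subseteq\Delta$, and $\Delta$ is exposed. So $P$ has a sweep from $x$. Reversing all directions shows that $S$ has one too. Fix these three sweeps.

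\medskip
(a) \emph{$S\cup K_x$ is big.}
Grow $P\cup Z$ along $x$ and the sweep of $S$, and grow $K_x$ along the sweep of $P$. This gives
\[ Y_1=P\cup Z\cup\{x\}\cup S',\qquad Y_2=K_x\cup P'. \]
Let $Z'$ be the union of the components of $Z$ with no neighbor in $(P\sm P')\cup(S\sm S')$. Grow $S\cup Z'$ along $x$ and the sweep of $K_x-x$, to get
\[ Y_3=S\cup Z'\cup\{x\}\cup K'. \]
Each $Y_h$ is connected, and all components of $X\sm Y_h$ are exposed. So these are three sides on target.

The set $C=\{x\}\cup P'\cup S'\cup K'\cup Z'$ is connected, since each component of $Z'$ is adjacent to $P'$. To see that it is a core, take the components of $P\sm P'$, of $S\sm S'$, and of $(K_x-x)\sm K'$. Attach each component of $Z\sm Z'$ to an adjacent component of one of the first two kinds. This partitions $X\sm C$ into connected exposed sets adjacent to $C$. Their complements in $X$ are connected and contain $Y_2$, $P\cup K_x$, and $H_x$, respectively. So these complements are big and exposed, and the sets are branches. By (G2),
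\[ p(Y_1)+p(Y_2)+p(Y_3)=p(X)+p(C)+p(x)\ge-\delta. \]
Some $Y_h$ has weight at least $-\delta/3$ and is acceptable, a contradiction.

\medskip
(b) \emph{$S\cup K_x$ is small.}
Grow $S\cup K_x$ along the nodes of $Z$, from latest to earliest, and then along the sweep of $P$. This gives
\[ Y_1=S\cup K_x\cup Z'\cup P', \]
where $P'=\emptyset$ unless $Z'=Z$. The sets $S\cup Z'$ and $P\cup(Z\sm Z')$ come from an up-set and a down-set, so they are connected and exposed. Grow $P\cup(Z\sm Z')$ along $x$ and the sweep of $K_x-x$, to get
\[ Y_2=P\cup(Z\sm Z')\cup\{x\}\cup K'. \]
Again $Y_1$ and $Y_2$ are sides on target.

Let $C=\{x\}\cup P'\cup K'$. Partition $X\sm C$ into the set $S\cup Z'$, the components of $X\sm Y_1$, and the components of $(K_x-x)\sm K'$. These sets are connected, exposed, and adjacent to $C$. Their complements in $X$ contain $P\cup K_x$, $Y_1$, and $H_x$, respectively. So $C$ is a core, and
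\[ p(Y_1)+p(Y_2)=p(X)+p(C)\ge0. \]
One of the two sides is acceptable, which is the final contradiction.
\end{proof}

\medskip

\begin{proof}[Proof of the running time in Theorem~\ref{th:one}]
We may assume that $\sigma<\mu<s(V)-\sigma$ and $\delta>0$. Scale $p$ so that $\delta=n^2$, and round each weight up or down to an integer so that the total remains zero. This changes the weight of any set by less than $n$. A side that is acceptable for the rounded weights has rounded weight at least $-n^2+2n$, and so its weight before rounding is at least $-n^2$. Thus it suffices to find an acceptable side when the weights are integers of absolute value at most $n^2$.

We describe a recursive procedure. Its input is a big side $X$ with sets $T_1,T_2$. It returns either an acceptable side or a \emph{violation} for $X$: a branch, a core with its partition, or a split for which (G1), (G2), or (G3) fails.

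First carry out the construction in the proof of Lemma~\ref{lem:base}. That proof applies its hypotheses only to polynomially many explicit sets. So in polynomial time it yields an acceptable side, a violation, or a big split $(K,U)$.

In the last case, start with the configuration $(K,U,U)$. Call the procedure on $K$, with $T_1,T_2$ as in the proof of Lemma~\ref{lem:step}. Suppose that it returns a violation for $K$. That proof derives each inequality for $K$ from polynomially many explicit inequalities for $X$ and comparisons of configurations. Checking them gives an acceptable side, a violation for $X$, or a configuration of larger value. In the last event, repeat with the new configuration.

Values are integers in $[-n^3,n^3]$, so each call makes $O(n^3)$ recursive calls. Each level of recursion decreases $s(X)$ by at least $\mu$, so the depth is at most $1/\alpha$. The procedure therefore takes time $n^{O(1/\alpha)}$.

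Finally, start with any side $A$. If it is big, run the procedure on $A$. Otherwise run it on $V\sm A$, with weights $-p$ and target $s(V)-\mu$. In either case let $T_1=T_2$ be the set of all exposed nodes. By the proof of Lemma~\ref{lem:start}, a violation gives a side whose weight under $p$ exceeds $p(A)$, after complementing in the second case. Replace $A$ by that side and repeat. After $O(n^3)$ rounds we obtain an acceptable side.
\end{proof}

\end{document}
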